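# Monopole Walls: Volume Growth and Crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the volume growth of the moduli spaces of doubly-periodic U($n$) monopoles. For generic boundary data whose Newton polygon has $k$ interior integer points, the $L^2$ metric is a complete hyperkähler metric in dimension $4k$, and a geodesic ball of radius $R$ has volume $cR^{4k/3}(1+O(R^{-2/3}))$. For such data this proves the ALH conjecture of Cherkis and Ward, with the sharp exponent. We also show that the squared distance of a wall from a base point is asymptotic to $4/3\pi$ times the crystal volume of its spectral curve.

## 1 Introduction and Motivation

Moduli spaces of doubly-periodic monopoles, or monopole walls, describe the vacua of five-dimensional gauge theories on a two-torus. Cherkis and Ward [1] attached a Newton polygon to each wall and counted $4k$ moduli, where $k$ is the number of its interior integer points. They conjectured that these spaces are of ALH type, meaning that the volume of a ball grows more slowly than $R^{2k}$.

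Mochizuki [2] has since proved the correspondence between walls and their algebraic data. Asymptotic forms of the metric have been derived from gauge theory [3] and from the dynamics of well-separated constituents [4, 5, 6]. Cherkis [7] proposed that the metric is governed by the volume of a crystal built from the spectral curve, and Cherkis and Cross [8] established this for the asymptotic metric of [6]. The homogeneity of that metric suggests the exponent $4k/3$. These approximations, however, do not cover the directions in which some constituents stay together. They therefore do not determine distances or volumes of balls for the exact metric.

Here we work with the exact metric and study one function on the moduli space, the renormalized $L^2$ norm $K$ of the Higgs field. We prove that
$$\Delta K=k,\qquad |\operatorname{grad}K|^2=\tfrac32K+O(K^{2/3})\quad\text{as }K\to\infty. \tag{1}$$
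The volume growth follows from these two relations.

The use of the Higgs norm goes back to Hitchin [9], and a regulated version appears in [10]. S. Cao [11] used it to find the volume growth of Hitchin moduli spaces, which have an exact scaling action. Monopole walls have only an approximate one, and estimating its error is the main part of our work. The passage from (1) to volumes is modelled on the treatment of Ricci solitons by H.-D. Cao and Zhou [12].

### 1.1 Monopole Walls

Let $X=T^2\times\mathbb R$, with $T^2=\mathbb R^2/\mathbb Z^2$ and coordinates $(x,y,z)$. We call $T_z=T^2\times\{z\}$ a *level*. Let $S\subset X$ be finite, and let $E$ be a hermitian bundle of rank $n$ over $X\setminus S$. A wall consists of a unitary connection $A$, with covariant derivative $D$ and curvature $F$, and an antihermitian endomorphism $\Phi$, such that
$$B:=D\Phi=-*F.$$
We use the norm $|\xi|^2=\operatorname{tr}\xi^\dagger\xi$.

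#### 1.1.1 Asymptotic Conditions

A *block* is a constant-energy solution on a bundle whose rank $\beta$ and degree $\alpha$ over $T^2$ are coprime. It has constant central curvature and $\Phi=2\pi\mathrm i(Qz+M)$, with $Q=\alpha/\beta$. A *model* is a direct sum of blocks of total rank $n$, and we write its Higgs field as $\mathsf Qz+\mathsf M$.

We fix a model at each end. We require that, in some gauge, the difference between $(A,\Phi)$ and the model tends uniformly to zero. This fixes the asymptotic eigenvalues and holonomies, as in [1].

#### 1.1.2 Singularities

Let $r$ be the distance to a point of $S$. By Kronheimer's construction [13], the wall lifts to a circle-invariant instanton on a punctured ball in $\mathbb R^4$. The lift preserves the $L^2$ norm of deformations, up to a constant factor. We require it to extend smoothly over the origin, with circle weights $(\pm1,0,\dots,0)$ and a prescribed sign. Then $\Phi=\frac{\mathrm i}{2r}\operatorname{diag}(\pm1,0,\dots,0)+O(1)$.

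### 1.2 Moduli, Distance and Volume

Let $\mathcal M$ be the space of gauge classes of walls with given boundary data. Its metric is induced by $\|(a,\psi)\|^2=\int_X(|a|^2+|\psi|^2)$. We call the data *generic* if

* at each end, the blocks have distinct pairs $(Q,M)$, and
* every wall with these data is irreducible.

Since $\operatorname{tr}\Phi$ is harmonic, the data satisfy $\sum_{+\infty}\beta M-\sum_{-\infty}\beta M=\sum_{\nu\in S}\pm z_\nu$. A summand of a reducible wall would give the same relation for a proper subcollection of blocks and singularities. So genericity holds outside finitely many hyperplanes in the space of parameters.

The Newton polygon $N$ is the convex lattice polygon with one boundary segment $\pm(\alpha,-\beta)$ for each block at $\pm\infty$, and one segment $(\pm1,0)$ for each singularity of sign $\pm$.

Let $V_x$ be the holonomy of $D_x+\mathrm i\Phi$ and put $s=e^{2\pi(z-\mathrm iy)}$. The spectral polynomial is
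$$G(s,t)=\prod_{\nu\ \rm positive}(s-s_\nu)\,\det(V_x-t)=\sum c_{ij}s^it^j.$$
By [1, §§3–4], this is a Laurent polynomial with Newton polygon $N$, up to translation, and the boundary data fix its perimeter coefficients. Its tropicalization is
$$\mathfrak m(z,\zeta)=\max_{i,j}\big(\log|c_{ij}|+2\pi iz+j\zeta\big).$$
Let $\mathfrak m_\partial$ be the same maximum taken over the perimeter points only. The *crystal volume*, called the cut volume in [8], is
$$\mathcal V=2\pi\int_{\mathbb R^2}(\mathfrak m-\mathfrak m_\partial)\,dz\,d\zeta .$$

**Theorem.** *Suppose that the boundary data are generic and that $N$ has $k\ge1$ interior integer points. Let $\mathbf A_*\in\mathcal M$.*

*(a) $\mathcal M$ is a complete hyperkähler manifold of dimension $4k$. It is diffeomorphic to the interior of a compact manifold with boundary.*

*(b) There is $c_*>0$, depending only on the component of $\mathbf A_*$, such that*
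$$\operatorname{Vol}\operatorname{Ball}_R(\mathbf A_*)=c_*R^{4k/3}\big(1+O(R^{-2/3})\big).$$

*(c) Uniformly over all walls $\mathbf A$ in that component,*
$$\operatorname{dist}(\mathbf A_*,\mathbf A)=\sqrt{\frac{4\mathcal V(\mathbf A)}{3\pi}}+O\big(1+\mathcal V(\mathbf A)^{1/6}\big).$$

Parts (b) and (c) are the main results. Part (a) supplies their foundations and includes an analytic proof of the dimension count of [1]. The existence of walls is the subject of [2], and we do not reprove it.

### 1.3 The Four-dimensional Picture

The connection $\mathbf A=A+\Phi\,dx^4$ is an instanton. On sections of $\operatorname{ad}E$ its covariant derivative is $\nabla=(D,\operatorname{ad}\Phi)$, and we put $L=\nabla^*\nabla$. The symbol $\Delta$ denotes $\operatorname{div}\operatorname{grad}$. The Bogomolny equation gives $L\Phi=0$ and
$$\operatorname{div}B=0,\quad \operatorname{curl}B=[\Phi,B],\quad LB_x=4[B_y,B_z]\ \text{(and cyclically)},\quad \Delta|\Phi|^2=2|B|^2. \tag{2}$$

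For a deformation $v=(a,\psi)$, the equation for $\mathbf A+v$ is $\delta_1v+\{v,v\}=0$, where
$$\delta_1v=*Da+D\psi-[\Phi,a],\qquad \{v,v\}=*(a\wedge a)+[a,\psi].$$
The adjoint is $\delta_1^*b=(*Db+[\Phi,b],\,D^*b)$. The operator $\mathcal D=(\delta_1,\nabla^*)$ is a quaternion-linear Dirac operator, and $\mathcal D\mathcal D^*=L$ on each of the four components.

Suppose that $|B|\le C$ on a ball of fixed radius. Uhlenbeck's gauge in four dimensions [14, §2.3] then bounds every $\nabla^mB$ on a smaller ball, and gives uniform elliptic estimates there for $L$ and $\mathcal D$. We refer to these as the *interior estimates*. They do not depend on the size of $\Phi$.

Throughout, the positive constants $c,C$, and those implied by $O$, are independent of the point of $\mathcal M$.

## 2 Eigenvalues of the Higgs Field

### 2.1 Charge Density

Let $\phi_1\ge\dots\ge\phi_n$ be the eigenvalues of $-\mathrm i\Phi$, and put $\sigma_j=\phi_1+\dots+\phi_j$. A bar denotes the average over a level. Let $\phi_j^0(z)$ and $\sigma_j^0(z)$ be the same quantities for the model at the end indicated by the sign of $z$. Fix $z_*$ and $\gamma>0$ so that, for $|z|\ge z_*-2$, there are no singularities and distinct blocks have eigenvalues at least $\gamma$ apart.

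Each $\sigma_j$ is subharmonic on $X\setminus S$. Indeed, take the projector $P$ onto the top $j$ eigenvectors at a point and extend it by radial parallel transport. The function $-\mathrm i\operatorname{tr}P\Phi$ touches $\sigma_j$ from below at that point and has zero Laplacian there. Thus
$$\mu=\sum_j\Delta\sigma_j$$
is a nonnegative measure on $X\setminus S$.

Solutions are real-analytic in local Coulomb gauges. The multiplicities of the eigenvalues are therefore locally constant on an open set of full measure. On that set $B=\mathrm i\operatorname{diag}(d\phi_j)+B^o$, where $B^o$ has entries only between distinct eigenvalues. Where $\phi_m>\phi_{m+1}$, second-order perturbation theory gives $\Delta\sigma_m=2\sum_{i\le m<j}|B_{ij}|^2/(\phi_i-\phi_j)$. Hence the function $\varrho=\sum_{\phi_i>\phi_j}|B_{ij}|^2/(\phi_i-\phi_j)$ satisfies
$$\varrho\,d\mathrm{vol}\le\mu,\qquad |B^o|^2\le C|\Phi|\varrho,\qquad |B^o|^3\le C\,|[\Phi,B]|\,\varrho. \tag{3}$$

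Near a singularity, $\sigma_j$ is a fixed multiple of $1/r$ plus a bounded subharmonic function. So on $X$ the distribution $\Delta\sigma_j$ is a nonnegative measure plus fixed atoms. On each end $\bar\sigma_j$ is convex and asymptotic to $\sigma^0_j$, so its slope converges to that of $\sigma_j^0$. This fixes the total mass of $\Delta\sigma_j$. It follows that
$$\mu(X\setminus S)\le C,\qquad |\Delta\phi_j|(X)\le C,\qquad |\bar\phi_j'|\le C. \tag{4}$$

Let $\mathcal G$ be the Green's function of $\Delta$ on functions with zero level averages. At distance $d$ it satisfies $|\mathcal G|\le Ce^{-d}/d$ and $|d\mathcal G|\le Ce^{-d}/d^2$. We have
$$\phi_j-\bar\phi_j=\mathcal G*\Delta\phi_j, \tag{5}$$
because the difference of the two sides is harmonic, has zero averages, and is bounded in $L^1$ on unit slabs. Consequently
$$\|\phi_j-\bar\phi_j\|_{L^2(X)}+\|d(\phi_j-\bar\phi_j)\|_{L^{6/5}(X)}\le C. \tag{6}$$

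Define the *size* of a wall by
$$\ell=1+\max_j|\bar\phi_j(0)|.$$
On each end $|z|\ge z_*$, the function $g_j=\bar\sigma_j-\sigma_j^0$ is convex and tends to zero. Thus $g_j\ge0$ there, and $g_n=0$. Since $g_j(\pm z_*)\le C\ell$, convexity gives
$$\mu\{|z|>z_0\}\le\sum_{j,\pm}|g_j'(\pm z_0)|\le\frac{C\ell}{z_0-z_*}\qquad(z_0>z_*). \tag{7}$$

### 2.2 Quiet Levels

Call a level $z_0$ *quiet* if $|z_0|\ge z_*$ and $\mu\{|z-z_0|\le1\}\le\varepsilon_0$. By (4), the levels that are not quiet form a set of measure at most $C$.

**Lemma 1.** *If the constant $\varepsilon_0$ is small enough, then $|B|\le C$ within distance $\frac12$ of every quiet level.*

*Proof.* Let $p$ be such a point. Let $q$ maximize $(\frac14-d(p,q))^2|B(q)|$ over $d(p,q)\le\frac14$. We may assume that the maximum exceeds 4. Put $r=|B(q)|^{-1/2}$. Then $|B|\le4r^{-2}$ on the ball of radius $r$ about $q$.

The rescaled interior estimates give $|\nabla B|\le Cr^{-3}$ and $|B|\ge\frac12r^{-2}$ on the ball $U$ of radius $cr$ about $q$. Hence $\int_U|B|\ge cr$.

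On the other hand, the last inequality in (3) and Hölder's inequality give $\int_U|B^o|\le Cr\varepsilon_0^{1/3}$. Splitting the source in (5) into its parts inside and outside the slab $|z-z_0|\le1$ gives $\int_U|d\phi_j|\le C(r\varepsilon_0+r^3)$. For small $\varepsilon_0$ this forces $r\ge c$. Thus $|B(p)|\le|B(q)|\le C$. ∎

On a quiet level each $\phi_j$ therefore has bounded oscillation. Fix a large constant $\Gamma$, and call $j$ a *break* if $\phi_j-\phi_{j+1}\ge\Gamma$ on the whole level. The breaks divide the eigenvalues into *clusters*, each lying within bounded distance of a constant.

Beyond a distance proportional to its size, every wall is exponentially close to the model. The asymptotics of an individual wall are analysed in [2]. We need the following uniform statement, which is proved in the Appendix.

**Lemma 2.** *There is a constant $C_1$ with the following property. Put $Z=C_1\ell$. Every level with $|z|\ge Z-2$ is quiet. In a suitable gauge on that region, $\mathbf A$ differs from the model by $O(e^{-c|z|})$, and the same bound holds for each covariant derivative of the difference.*

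### 2.3 The Higgs Norm

Put $H(z)=\int_{T_z}|\Phi|^2$ and $H_0(z)=\sum_j\phi_j^0(z)^2$. The renormalized Higgs norm is
$$K=\frac12\int_{\mathbb R}(H-H_0)\,dz=\frac12\int_{\mathbb R}\sum_j\big(\bar\phi_j^2-(\phi^0_j)^2\big)\,dz+O(1). \tag{8}$$
It converges by Lemma 2, and the second equality follows from (6). We claim that
$$c\ell^3-C\le K\le C\ell^3. \tag{9}$$
The upper bound follows from (4) and Lemma 2. For $|z|\ge z_*$, summation by parts writes the last integrand in (8) as
$$\sum_j(\bar\phi_j-\phi_j^0)^2+2\sum_{j<n}(\phi_j^0-\phi^0_{j+1})g_j .$$
The second sum is nonnegative, and $\max_j|\bar\phi_j-\phi_j^0|\ge\ell-C-C|z|$. For $|z|\le z_*$ the integrand is at least $-C$. This proves the lower bound.

For any set $I\subset[-Z-1,Z+1]$ of bounded measure, we also have
$$\|\Phi\|_{L^2(T^2\times I)}\le C\ell,\qquad \|B\|_{L^{6/5}(T^2\times I)}\le C\sqrt\ell. \tag{10}$$
These follow from (4), (6) and the consequence $\|B^o\|_{6/5}\le C\|\varrho\|_1^{1/2}\|\Phi\|_{3/2}^{1/2}$ of (3).

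Finally,
$$\int_{z_*\le|z|\le Z+1}|B|^2\le C\ell. \tag{11}$$
To see this on the positive end, use $H''=2\int_{T_z}|B|^2$. Lemma 2 gives $H'(Z+1)=O(\ell)$. By convexity, $H'(z_*)\ge\int_{z_*-1}^{z_*}H-\int_{z_*-2}^{z_*-1}H$, and this is at least $-C\ell$ by (4) and (6). The negative end is the same.

## 3 The Moduli Space

### 3.1 Deformations

We follow the usual construction [14, §4.2], carried out for singly-periodic monopoles by Foscolo [15]. Fix a small $\delta>0$. Let $W^m$ be the space of sections with $e^{\delta|z|}\nabla^j v\in L^2$ for $j\le m$, measured on the four-dimensional lift near $S$.

On each end, split $\operatorname{ad}E=\mathfrak z\oplus\mathfrak z^\perp$, where $\mathfrak z$ consists of the endomorphisms that are scalar on each block.

* On $\mathfrak z$, the model for $\mathcal D$ is the flat Dirac operator of the cylinder. Its only exponent in $(-2\pi,2\pi)$ is $0$.
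* On $\mathfrak z^\perp$, both $\mathcal D\mathcal D^*$ and $\mathcal D^*\mathcal D$ are uniformly positive for large $|z|$. The Higgs field separates distinct blocks, and coprimality excludes parallel traceless endomorphisms of a single block. The curvature term in $\mathcal D^*\mathcal D$ is bounded and acts only on entries where $|\operatorname{ad}\Phi|\ge c|z|$.

By Lemma 2 and the theory of cylindrical ends [16], $\mathcal D:W^3\to W^2$ is Fredholm. Its kernel contains every $L^2$ solution on $X\setminus S$. Indeed, such solutions decay exponentially, and a point of $\mathbb R^4$ is removable for $L^2$ solutions of a Dirac equation.

An element $\xi$ of the cokernel solves $\mathcal D^*\xi=0$ and converges exponentially to constants in $\mathfrak z$. Integrating $L\xi=0$ by parts gives $\nabla\xi=0$. By irreducibility, the cokernel is the four-dimensional space of constant scalars.

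These scalars are orthogonal to $\mathcal Dv$ and to the traceless term $\{v,v\}$. By the implicit function theorem, the small solutions of $\mathcal Dv+\{v,v\}=0$ form a manifold with tangent space $\ker\mathcal D$.

Gauge transformations between such solutions converge to block scalars at the ends. On $W^4$, enlarged by sections with such limits, the same integration by parts shows that the kernel and cokernel of $L$ are the constant scalars. So $\nabla^*v=0$ is a gauge slice. Thus $\mathcal M$ is smooth, and it is hyperkähler by the quotient construction [17].

### 3.2 Number of Moduli

The real index of $\mathcal D$ is twice the complex index of the Dirac operator on $\operatorname{End}E$ with potential $\operatorname{ad}\Phi$. Add a constant $\mathrm i\varepsilon$ to this potential, with $0<\varepsilon\ll\delta$. This does not change the weighted index. Moving the weight from $\delta$ to $0$ then crosses one simple exponent for each block. It raises the complex index by the total number $n_b$ of blocks at the two ends.

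The potential is now invertible at infinity. By excision, the unweighted index is the sum of two known contributions (see also [21]).

* By the Callias theorem [18], the ends contribute the degree of the positive eigenbundle of the potential. This is $1/2\pi$ times the outward flux of the sum of its positive eigenvalues, namely $\Sigma=\sum_\pm\sum_{i<j}|Q_{\pm,i}-Q_{\pm,j}|$. Here the $n$ charges at each end are listed with multiplicity.
* By [19] and [20, Theorem 5.4], a singularity with weights $\kappa_i$ contributes $\sum_{i<j}|\kappa_i-\kappa_j|$. In our case this is $n-1$.

Summing the areas of the $n$ horizontal trapezoids of $N$ gives $2\operatorname{Area}N=\Sigma+n|S|$. The perimeter of $N$ has $n_b+|S|$ integer points. By Pick's formula, the weighted complex index is
$$\Sigma+(n-1)|S|-n_b=2k-2 .$$
Adding the cokernel gives $\dim\mathcal M=2(2k-2)+4=4k$.

### 3.3 Compactness

**Lemma 3.** *The sublevel sets of $K$ are compact.*

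*Proof.* Take a sequence with $K$ bounded above. By (9), $\ell$ is bounded, so Lemma 2 controls the ends uniformly. On compact subsets of $X\setminus S$, the bound (10) and the last identity in (2) bound $|\Phi|$ and $\int|B|^2$. The energy in a four-dimensional ball of radius $r$ is then $O(r)$, so it cannot concentrate. By Uhlenbeck's theorems [14, §4.4], a subsequence converges smoothly away from $S$, modulo gauge.

Consider a small ball $U$ about a singularity with weights $\kappa_i$. Since $\Delta(2r|\Phi|^2)=r^{-1}|D(2r\Phi)|^2$, the energy of the lift is a fixed multiple of
$$\int_U r^{-1}|D(2r\Phi)|^2=\int_{\partial U}\partial_r\big(2r|\Phi|^2\big)+2\pi\sum_i\kappa_i^2 .$$
This is bounded along the sequence. The limit therefore extends to a smooth invariant instanton, with some integer weights $\kappa_i'$.

The degree on $\partial U$ gives $\sum\kappa_i'=\pm1$. The boundary terms converge, so Fatou's lemma gives $\sum\kappa_i'^2\le1$. Hence the weights are unchanged and no energy is lost. The lifts converge smoothly over the origin, and equivariantly in radial gauge. Together with Lemma 2, this gives convergence in $W^3$. ∎

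## 4 Laplacian and Gradient

### 4.1 The Laplacian

Put $e=(0,\Phi)$. For $v=(a,\psi)\in W^3$ we have exactly
$$K(\mathbf A+v)=K(\mathbf A)+\langle e,v\rangle+\tfrac12\|\psi\|^2. \tag{12}$$

**Proposition 4.** *$\Delta K=k$ on $\mathcal M$.*

*Proof.* Let $\mathbf A(t)$ be the horizontal lift of the geodesic with unit initial velocity $v$. Its acceleration $\ddot{\mathbf A}$ is orthogonal to $\ker\mathcal D$. Differentiating the Bogomolny equation and the condition $\nabla^*\dot{\mathbf A}=0$ gives $\mathcal D\ddot{\mathbf A}=(-2\{v,v\},0)$.

Apply this to the four vectors $v,I_1v,I_2v,I_3v$, where the $I_j$ are the complex structures. The quadratic moment map $\{v,v\}$ has its $j$th component preserved by $I_j$ and reversed by the other two complex structures. So its four values sum to zero. The sum of the four accelerations then lies in $\ker\mathcal D$ and is orthogonal to it, so it vanishes.

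Up to sign, the Higgs components of the four vectors are $\psi,a_x,a_y,a_z$. By (12), the four second derivatives of $K$ sum to $\|v\|^2=1$. Summing over a quaternionic orthonormal basis gives $k$. ∎

### 4.2 Approximate Scaling

**Proposition 5.** *$|\operatorname{grad}K|^2=\frac32K+O(\ell^2)$.*

The proof occupies the rest of this section. We show that $\operatorname{grad}K$ is close to the deformation that stretches $z$ and $\Phi$ at the same rate.

Put $B_\perp=B_xdx+B_ydy$. Let $\tau=(B_xdy-B_ydx,\ B_z)$ be the generator of translations in $z$, so that $\mathcal D\tau=0$. For any function $g(z)$, direct calculation gives
$$\delta_1^*(g\Phi\,dz)=-g'e-g\tau,\qquad \mathcal D(ge)=(gB+g'\Phi\,dz,\,0),\qquad \mathcal D(g\tau)=\big(g'(B_zdz-B_\perp),\,0\big). \tag{13}$$

Fix a smooth $f(z)$ with $f=0$ for $|z|\le z_*$ and $f=z$ for $|z|\ge z_*+1$. Let $\chi(z)$ be a cutoff with bounded derivative, equal to 1 for $|z|\le Z$ and to 0 for $|z|\ge Z+1$. Define
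$$w=\chi\big((1-\tfrac12f')e-\tfrac12f\tau\big),\qquad u=\chi(e-f\tau).$$
By (10), $\|2w-u\|\le C\ell$. Let $\Pi$ be the $L^2$ projection onto $\ker\mathcal D$.

**The gradient.** By Lemma 2, $e-z\tau=(0,\mathsf M)+O(e^{-c|z|})$ for $|z|\ge Z$. Put $h(z)=\int_0^z(1-\chi)$. Then (13) gives
$$e+\tfrac12\delta_1^*\big((f\Phi+h\mathsf M)\,dz\big)=w+O(e^{-c|z|}).$$
Tangent vectors decay exponentially, so they are orthogonal to the $\delta_1^*$ term. By (12),
$$\|\operatorname{grad}K-\Pi w\|\le C. \tag{14}$$

**The norm of $w$.** Put $Y=H-H_0$. For $z_*+1\le|z|\le Z$, we have
$$4\int_{T_z}|w|^2=H-zH'+\tfrac12z^2H''=|\mathsf M|^2+3Y+\big(\tfrac12z^2Y'-2zY\big)'.$$
Integrate over this range. The boundary terms at $\pm Z$ are $O(1)$ by Lemma 2. Those at $\pm(z_*+1)$ are $O(\ell^2)$, by (10) and the convexity of $H$. By (10), (11) and Lemma 2, the remaining levels contribute $O(\ell^2)$ both to $\|w\|^2$ and to $\int Y=2K$. Thus
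$$\|w\|^2=\tfrac32K+O(\ell^2). \tag{15}$$

**The error.** Since $\|\Pi w\|^2=\|w\|^2-\|(1-\Pi)w\|^2$, the proposition follows from (9), (14) and (15) once we show that
$$\|(1-\Pi)u\|\le C\ell. \tag{16}$$

By Section 3.1, the orthogonal complement of $\ker\mathcal D$ in $L^2$ is the closure of $\mathcal D^*C_c^\infty(X\setminus S)$. On such test sections $\|\mathcal D^*\xi\|=\|\nabla\xi\|$. By (13),
$$\mathcal Du=\Big(\big(\chi+(\chi f)'\big)B_\perp+J\,dz,\ 0\Big),\qquad J=(1-f')B_z+\chi'(\Phi-zB_z).$$
So it suffices to bound the pairing of each component of $\mathcal Du$ with a test section $\xi$ of $\operatorname{ad}E$ by $C\ell\|\nabla\xi\|$.

### 4.3 The Periodic Components

On any level, integration by parts gives
$$\Big|\int_{T_z}\langle B_x,\xi\rangle\Big|\le\|\Phi\|_{L^2(T_z)}\,\|\nabla\xi\|_{L^2(T_z)} .$$
On a quiet level the factor $\|\Phi\|$ can be replaced by $C$. To see this, let $\Psi$ be obtained from $\Phi$ by replacing the eigenvalues in each cluster by one constant, so that $|\Phi-\Psi|\le C$. Then
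$$\int_{T_z}\langle B_x,\xi\rangle=-\int_{T_z}\langle\Phi-\Psi,D_x\xi\rangle+\int_{T_z}\langle D_x\Psi,\xi\rangle .$$
The entries of $D_x\Psi$ within a cluster vanish. Between clusters they are bounded multiples of the entries of $B_x$, and for those entries $|\xi_{ij}|\le|[\Phi,\xi]_{ij}|$. Lemma 1 now gives the claim.

The coefficient $\chi+(\chi f)'$ is $O(1)$ for $|z|\le Z$, and is $O(\ell)$ on the two quiet slabs $Z\le|z|\le Z+1$. The levels that are not quiet have bounded measure, so (10) applies to them. The Cauchy–Schwarz inequality in $z$ gives the bound $C\ell\|\nabla\xi\|$. The same holds for $B_y$.

### 4.4 The $z$-Component

It remains to bound $\Lambda(\xi)=\int_X\langle J,\xi\rangle$ by $C\ell$ when $\|\nabla\xi\|\le1$. A nearly parallel $\xi$ could have very large eigenvalue gaps. We control their contribution through the integrality of the degrees of its eigenbundles.

The section $J$ is supported on the three slabs $|z|\le z_*+1$ and $Z\le|z|\le Z+1$. By (10) and Lemma 2,
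$$\|J\|_{L^{6/5}}\le C\sqrt\ell. \tag{17}$$
If $\eta$ is Lipschitz and is a constant scalar near $S$, then
$$\Lambda(\eta)=\langle u,\delta_1^*(\eta\,dz)\rangle=\int_X\chi\big(f\langle B,D\eta\rangle-\langle\Phi,D_z\eta\rangle\big). \tag{18}$$
There is no boundary term at $S$, since $u=O(1/r)$. In particular, $\Lambda$ vanishes on constant scalars.

**Smoothing.** On $z_*+1<|z|<Z$, replace $\xi$ by the solution of $L\xi=0$ with the same boundary values. This leaves $\Lambda(\xi)$ unchanged and does not increase $\|\nabla\xi\|$. In this region $\mathcal D(\nabla\xi)=0$.

Call a level *good* if it is quiet and $z_*+2\le|z|\le Z-1$. By Lemma 1 and the interior estimates, $|\nabla\xi|\le C$ on good levels. The other levels in $[-Z-1,Z+1]$ have bounded measure.

**Splitting off the large gaps.** Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $-\mathrm i\xi$, and put $b_j=\bar\lambda_j(0)$. Since $\|d\lambda_j\|_{L^2}\le1$, we have $|\bar\lambda_j(z)-b_j|\le|z|^{1/2}$. Hence $\lambda_j-b_j=O(\sqrt\ell)$ pointwise on good levels. By the Sobolev inequality, the same bound holds in $L^6$ on the three slabs.

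Call $j$ *wide* if $\Gamma_j=b_j-b_{j+1}\ge C_2\sqrt\ell$, where $C_2$ is a large constant. For each wide $j$, choose a smooth function $\theta_j$ that rises from 0 to 1 on the middle third of $[b_{j+1},b_j]$ and is constant on either side, with $|\theta_j'|\le4/\Gamma_j$. Put $P_j=\theta_j(-\mathrm i\xi)$ and write
$$\xi=\mathrm ib_n+\sum_{j\ \rm wide}\mathrm i\Gamma_jP_j+\xi' .$$
The function $\lambda-b_n-\sum\Gamma_j\theta_j(\lambda)$ is uniformly Lipschitz, and is $O(\sqrt\ell)$ at each $b_i$. So $\xi'=O(\sqrt\ell)$ in $L^6$ on the three slabs, and (17) gives $|\Lambda(\xi')|\le C\ell$.

**The projectors.** Fix a wide $j$, and put $P=P_j$ and $\varepsilon=4/\Gamma_j$. Then $|\nabla P|\le\varepsilon|\nabla\xi|$ everywhere, and $P$ is an exact projector near each good level. We must show that $|\Lambda(\mathrm iP)|\le C\ell\varepsilon$.

Consider the second term of (18). On a good level, $D_zP$ is off-diagonal with respect to $P$, so $|\langle\Phi,\mathrm iD_zP\rangle|\le|[\Phi,P]|\,|D_zP|$. These levels contribute at most $\varepsilon^2$. By (10), the others contribute at most $C\ell\varepsilon$.

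For the first term, work on the positive end and put $\nu(z)=\int_{T_z}\langle B_z,\mathrm iP\rangle$. Since $\operatorname{div}B=0$, we have $\nu'=\int_{T_z}\langle B,\mathrm iDP\rangle$. By (11), the variation of $\nu$ on $[z_*,Z+1]$ is at most $C\sqrt\ell\,\varepsilon$, which is less than 1 for large $C_2$. Its variation on $[Z-1,Z+1]$, where $B$ is bounded, is at most $C\varepsilon$.

On a good level, the Chern–Weil formula for the subbundle $\operatorname{im}P$ gives
$$|\nu(z)-2\pi\deg(\operatorname{im}P|_{T_z})|\le C\int_{T_z}|DP|^2\le C\varepsilon^2<1 .$$
The degree is therefore the same integer $d$ on all good levels of this end. It follows that $\nu-2\pi d$ is

* $O(\varepsilon^2)$ on good levels,
* $O(\varepsilon)$ on $[Z-1,Z+1]$, and
* $O(\sqrt\ell\,\varepsilon)$ on the remaining levels of $[z_*,Z+1]$.

Hence
$$\Big|\int\chi f\,\nu'\,dz\Big|=\Big|\int(\chi f)'(\nu-2\pi d)\,dz\Big|\le C\big(\ell\varepsilon^2+\ell\varepsilon+\sqrt\ell\,\varepsilon\big)\le C\ell\varepsilon .$$
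The negative end is the same. Thus $|\Lambda(\xi)|\le C\ell$. This proves (16), and with it Proposition 5. ∎

## 5 Distance and Volume

### 5.1 Volume Growth

Propositions 4 and 5, together with (9), give (1). In particular, for $K$ larger than some $K_0$,
$$|\operatorname{grad}K|^2=\tfrac32K\big(1+O(K^{-1/3})\big)>0. \tag{19}$$
The function $K$ is proper, is bounded below, and has no critical points above $K_0$. So $\mathcal M$ is diffeomorphic to the interior of a compact sublevel set.

By (19), every path from $\{K\le K_0\}$ to a wall with a larger value of $K$ has length at least
$$\int_{K_0}^{K}(\tfrac32t)^{-1/2}\big(1-Ct^{-1/3}\big)\,dt .$$
This tends to infinity with $K$, so Lemma 3 shows that the metric is complete. This proves (a).

The gradient line through that wall satisfies the corresponding upper bound on length, with $+C$ in place of $-C$. Hence, on the component of $\mathbf A_*$ and for large $K$,
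$$\operatorname{dist}(\mathbf A_*,\mathbf A)=\sqrt{8K/3}+O(K^{1/6}). \tag{20}$$

This component is noncompact, since $\Delta K>0$. Let $\Omega(t)$ be the volume of its part where $K\le t$. The divergence theorem, (19) and the coarea formula give
$$k\,\Omega(t)=\int_{K=t}|\operatorname{grad}K|=\tfrac32t\,\big(1+O(t^{-1/3})\big)\,\Omega'(t).$$
Thus $(\log\Omega)'=\frac{2k}{3t}+O(t^{-4/3})$. The error is integrable at infinity, so
$$\Omega(t)=c_0\,t^{2k/3}\big(1+O(t^{-1/3})\big)\qquad\text{with }c_0>0 .$$
By (20), the ball of radius $R$ lies between the sublevel sets with $t=\frac38R^2(1\pm CR^{-2/3})$. This proves (b).

### 5.2 The Spectral Curve and the Crystal

**Proposition 6.** *Uniformly in $(z,\zeta)$ and over $\mathcal M$,*
$$\mathfrak m(z,\zeta)=2\pi\sum_{\nu\ \rm positive}\max(z,z_\nu)+\sum_j\max\big(\zeta,\bar\phi_j(z)\big)+O(1). \tag{21}$$

*Proof.* Both sides are uniformly Lipschitz in $z$, and every level is within bounded distance of a quiet one. So we may take $z$ quiet.

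Let $t_j$ be the eigenvalues of $V_x$, in order of decreasing modulus. Then $\rho_j=\sum_{i\le j}\log|t_i|$ is the logarithm of the spectral radius of $\bigwedge^jV_x$. A solution $\psi$ of $(D_x+\mathrm i\Phi)\psi=0$ in $\bigwedge^jE$ satisfies $|\psi|'\le\sigma_j|\psi|$. Hence $\rho_j\le\int_0^1\sigma_j\,dx$, with equality for $j=n$.

Suppose that $j$ is a break. The top eigenline of $-\mathrm i\Phi$ in $\bigwedge^jE$ has a spectral gap of at least $\Gamma$. Its projector has derivative at most $C/\Gamma\le1$. Let $p$ and $q$ be the norms of the components of $\psi$ along and orthogonal to this line. Then
$$p'\ge\sigma_jp-q,\qquad q'\le(\sigma_j-\Gamma)q+p .$$
For $\Gamma>2$ the cone $q\le p$ is preserved, and within it $p'\ge(\sigma_j-1)p$. Iterating over many periods gives $\rho_j\ge\int_0^1\sigma_j\,dx-1$.

Between consecutive breaks, counting $0$ and $n$ as breaks, $\bar\sigma_j$ is affine in $j$ up to $O(1)$, while $\rho_j$ is concave in $j$. So $\rho_j=\bar\sigma_j+O(1)$ for every $j$. That is, $\log|t_j|=\bar\phi_j+O(1)$ for every $y$.

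Now consider the maximum of $|G|$ on the torus $|s|=e^{2\pi z}$, $|t|=e^\zeta$. It is comparable to the largest monomial, $e^{\mathfrak m}$. The maximum of $\prod_j|t-t_j|$ on $|t|=e^\zeta$ is comparable to $\prod_j\max(e^\zeta,|t_j|)$. These two facts give (21). ∎

The same proof applies to the $y$-spectral curve. The tropicalizations of the two spectral polynomials of a wall therefore differ by an amount bounded on all of $\mathcal M$.

Subtracting (21) for the fixed wall $\mathbf A_*$ gives
$$\mathfrak m-\mathfrak m_\partial=\sum_j\big(\max(\zeta,\bar\phi_j)-\max(\zeta,\phi^0_j)\big)+O(1).$$
At $(0,0)$, (21) shows that $\log|c_{ij}|\le C\ell$. So $\mathfrak m=\mathfrak m_\partial$ outside a rectangle with sides $O(\ell)$. Enlarge this rectangle to cover $|z|\le Z$ and to contain the graphs of all $\bar\phi_j$ and $\phi^0_j$ over its base.

We integrate over the rectangle, using
$$\int_{-b}^b\max(\zeta,\phi)\,d\zeta=\tfrac12\phi^2+b\phi+\tfrac12b^2\qquad(|\phi|\le b).$$
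The linear terms contribute $O(\ell)$, because $\operatorname{tr}\Phi$ is fixed by the boundary data and $g_n=0$ on the ends. Comparison with (8) gives
$$\mathcal V=2\pi K+O(\ell^2). \tag{22}$$
Together with (9) and (20), this proves (c).

### 5.3 Examples

**SU(2) walls with $(Q_-,Q_+)=(1,1)$.** The spectral curve is $t+t^{-1}=D_+s+D_0+D_-s^{-1}$, with $D_\pm$ fixed. For large $b=\log|D_0|$ the crystal is approximately a square pyramid, and $\mathcal V=\frac43b^3+O(b^2)$. For generic data, the distance from a base point is
$$\frac{4}{3\sqrt\pi}\,b^{3/2}+O(b^{1/2}),$$
and the volume grows as $R^{4/3}$.

**Balanced U($n$) walls.** With $m$ positive and $m$ negative singularities and all charges zero, $N$ is an $m\times n$ rectangle. For $m,n\ge2$ and generic data, the growth exponent is $\frac43(m-1)(n-1)$.

## 6 Conclusions

For generic boundary data, the volume growth exponent of a monopole wall moduli space is one third of its dimension. This holds for every rank, every set of charges and any number of Dirac singularities. The crystal volume gives the distance function of the exact metric to leading order, including in the directions where constituents do not separate. Its exact counterpart is the Higgs norm $K$, which has constant Laplacian.

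We have not computed the constant $c_*$, identified the asymptotic cone, or shown that $\mathcal M$ is connected. The asymptotic metric of [8] suggests that the cone is $k$-dimensional and carries a multiple of the Hessian metric of $\mathcal V$.

## Appendix: Uniform Decay at the Ends

We prove Lemma 2 on the positive end. Let $\eta>0$ be small. The constants $c,C$ below do not depend on $\eta$.

Put $Z_0=C(\eta)\ell$. By (7), a large choice of $C(\eta)$ makes the mass of $\mu$ and the slopes $g_j'$ on $z>Z_0/2$ as small as we wish. All levels $z\ge Z_0-5$ are then quiet, and every $\nabla^mB$ is bounded for $z\ge Z_0-4$.

By (3) and (5), both $B^o$ and $d(\phi_j-\phi_j^0)$ are arbitrarily small in $L^1$ on unit slabs in this region. They are bounded, so they are also small in $L^4$. By Morrey's inequality, we may assume that $\phi_j-\phi_j^0$ oscillates by at most $\eta$ on slabs of width 3.

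**Blocks.** Let $Z_1\ge Z_0$ be the least number such that $|\phi_j-\phi_j^0|\le\gamma/4$ for all $j$ and all $z\ge Z_1$. For $z\ge Z_1-3$ the same bound holds with $\gamma/3$. In this region $\Phi$ has a smooth spectral projector $P_b$ for each block $b$, with $|DP_b|\le C|B|$.

The section $B-2\pi\mathrm i\sum_b Q_bP_b\,dz$ has bounded derivative and is small in $L^1$ on unit slabs. We may therefore assume that
$$\Big|B-2\pi\mathrm i\sum_bQ_bP_b\,dz\Big|\le\eta. \tag{23}$$
Only the entries of $B$ between different blocks enter $DP_b$, so $|DP_b|\le C\eta$. The induced connection on $\operatorname{im}P_b|_{T_z}$ thus has curvature within $C\eta$ of $-2\pi\mathrm iQ_b$, and has degree $\alpha_b$.

**A spectral gap.** Suppose that $\int_{T_z}\operatorname{tr}P_b\xi=0$ for every $b$. Then, for small $\eta$,
$$\int_{T_z}\Big(|D_x\xi|^2+|D_y\xi|^2+\tfrac12|[\Phi,\xi]|^2\Big)\ge c\int_{T_z}|\xi|^2. \tag{24}$$
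To prove this, we may replace $D$ by the block-diagonal connection, which differs from it by $O(\eta)$. The Higgs term controls the entries between blocks. The Poincaré inequality controls the block traces.

If the bound failed on the traceless part of a block as $\eta\to0$, Uhlenbeck compactness on $T^2$ would give a connection of constant central curvature with a nonzero parallel traceless endomorphism. Its eigenbundles would have slope $\alpha_b/\beta_b$ and rank less than $\beta_b$. This contradicts coprimality.

**Decay.** Since $\operatorname{tr}P_bB_x=\partial_x\operatorname{tr}P_b\Phi$, the inequality (24) applies to $B_x$, and likewise to $B_y$. Blocks with different charges have eigenvalues at least $cz$ apart. So (2) and (23) give
$$|LB_\perp|\le C\eta|B_\perp|+Cz^{-1}|[\Phi,B_\perp]| .$$
The function $I(z)=\int_{T_z}|B_\perp|^2$ therefore satisfies
$$\tfrac12I''=\int_{T_z}\big(|\nabla B_\perp|^2-\langle LB_\perp,B_\perp\rangle\big)\ge cI .$$
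As $I\le\eta^2$, it decays exponentially. By (2), $B_\perp$ solves a linear elliptic system whose coefficient $B_z$ has bounded derivatives. The interior estimates give
$$|\nabla^mB_\perp|\le C_m\eta\,e^{-c(z-Z_1)}\qquad(z\ge Z_1-2).$$
The first two identities in (2) express $\nabla B_z$ in terms of $\nabla B_\perp$. So $\nabla B_z$ obeys the same bounds.

In the gauge $A_z=0$ we have $\partial_zA=B_xdy-B_ydx$ and $\partial_z^2\Phi=D_zB_z$. Integrating shows that $(A,\Phi)$ is within $C\eta e^{-c(z-Z_1)}$ of a pair $(A_\infty,\mathsf Qz+\mathsf M)$, where $A_\infty$, $\mathsf Q$ and $\mathsf M$ do not depend on $z$.

The decay of $B_\perp$ and $[\Phi,B_z]$ shows that $\mathsf Q$ and $\mathsf M$ are parallel and commute. The curvature of $A_\infty$ is $-\mathsf Q\,dx\wedge dy$. The boundary condition fixes the eigenvalues and holonomies of this pair, so it is the prescribed model.

**Closing the argument.** We now have $|\phi_j-\phi_j^0|\le C\eta$ for $z\ge Z_1-2$. Fix $\eta$ so that $C\eta<\gamma/4$. Minimality of $Z_1$ then forces $Z_1=Z_0$.

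Differentiating the equations for $\partial_zA$ and $\partial_z^2\Phi$ gives the bounds on derivatives by induction, with a loss of at most a power of $z$. Take $Z=3Z_0$. For $z\ge Z-2$, any power of $z$ times $e^{-c(z-Z_0)}$ is $O(e^{-cz/3})$. This proves Lemma 2. ∎
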